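\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\dlog}{d\log}

\title[Resolutions of wild quotients of abelian varieties]
{Resolutions of Kummer Varieties and Wild Quotients of Abelian Varieties}
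\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic \(p\), we prove that the quotient of an abelian variety, or of
any smooth connected commutative algebraic group, by an automorphism of order
\(p\) has a projective resolution of singularities. This resolves the Kummer
varieties in characteristic two in every dimension. The main step is one
weighted blowup, whose weights solve a fixed point equation on the Cartier
module. Their sum decides whether the quotient is log canonical or canonical.
For Kummer varieties in characteristic two, the weights are binary fractions
read off from the Kraft words of the \(2\)-torsion. Consequently, such a Kummer
variety of dimension at least two has canonical singularities and Kodaira
dimension zero, unless it comes from a supersingular surface or a superspecial
threefold.
\end{abstract}

\maketitle

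\section{Introduction}

We work over an algebraically closed field \(k\) of characteristic \(p>0\).
Consider a smooth connected commutative algebraic group \(A\) of dimension \(g\)
and a group automorphism \(\sigma\) of order \(p\). Put
\[
  P:=\langle\sigma\rangle,\qquad X:=A/P,\qquad \pi:=\sigma-1,\qquad
  Z:=(\ker\pi)_{\mathrm{red}},
\]
and let \(c\) be the codimension of the fixed locus \(Z\). The classical example
is the Kummer variety \(A/\{\pm1\}\) of an abelian variety in characteristic two.

In other characteristics, a Kummer variety is resolved by blowing up its
singular points, and has Kodaira dimension zero when \(g\ge2\). In characteristic
two the involution cannot be linearized. Shioda~\cite{Shioda} and
Katsura~\cite{Katsura} resolved the Kummer surfaces, and found that the
supersingular ones are rational. Schilson~\cite{Schilson} pointed out that no
corresponding result is known in higher dimension. He computed the complete
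local rings for ordinary abelian varieties and for products of elliptic curves,
and discussed the rationality problem in the supersingular case.
Totaro~\cite{Totaro19} resolved \(\Gm^3/\{\pm1\}\), which has the singularity of
an ordinary Kummer threefold, and treated further non-linear actions on
threefolds in~\cite{Totaro24}. Resolutions exist abstractly in dimension
three~\cite{CP}. For non-linear wild actions in general, Yasuda asks when the
quotient is log terminal, and suggests these quotients as a place to look for
failures of resolution~\cite[Problem~3.1 and Section~9]{YasudaOpen}.

More is known for linear actions on vector spaces. Their discrepancies were
studied by Yasuda~\cite{Yasuda19}. Fan and Li~\cite{FanLi} showed that the
quotient of the blowup weighted by the Jordan blocks has only tame quotient
singularities, and Posva, R\"osler and Yasuda~\cite{PRY} used this blowup for
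linear \(\alpha_p\)-actions. On an abelian variety the Jordan blocks carry too
little information: for a Kummer variety, \(\sigma\) acts trivially on the
tangent space.

We attach to \((A,\sigma)\) rational weights \(w_1,\dots,w_g\ge0\), defined
through the Cartier module of \(A\) in Proposition~\ref{prop:gauge}. Our first
result is that they give a resolution in every dimension. A map \(A\to A\) is
called \emph{affine} if it is a homomorphism followed by a translation; every
automorphism of the variety underlying an abelian variety is affine.

\begin{theorem}\label{thm:resolution}
There is a \(P\)-equivariant weighted blowup of \(A\) along \(Z\) whose quotient
\(Y\) is the coarse space of a smooth tame stack with stabilizers of the form
\(\mu_r\). The variety \(X\) has a projective resolution of singularities which
is an isomorphism away from the image of \(Z\), and on which the preimage of that
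image is a simple normal crossings divisor.

More generally, \(A/G\) has a projective resolution for every finite group \(G\)
of affine automorphisms of \(A\) with a normal Sylow \(p\)-subgroup of order
\(p\).
\end{theorem}

The discrepancies are governed by the number
\[
  \theta=\theta(A,\sigma):=w_1+\dots+w_g.
\]
It takes the place of the age in the Reid--Tai criterion, which Koll\'ar and
Larsen~\cite{KollarLarsen} applied to quotients of complex abelian varieties.

\begin{theorem}\label{thm:criterion}
Assume \(c\ge2\). Then \(K_X\sim0\), and the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(X\) is log canonical if and only if \(\theta\ge p-1\). It is canonical
if and only if it is klt, if and only if \(\theta>p-1\).
\item Let \(A\) be an abelian variety. A resolution of \(X\) has Kodaira
dimension \(0\) and geometric genus \(1\) if \(\theta>p-1\), and Kodaira
dimension \(-\infty\) otherwise. Moreover,
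\[
  \theta\ge c/3\quad(p=2),\qquad \theta\ge c(p-1)/4\quad(p\text{ odd}).
\]
In particular, \(X\) is canonical if \(c\ge5\), and always if \(p\ge11\).
\end{enumerate}
\end{theorem}

Both bounds \(c\ge5\) and \(p\ge11\) are sharp; see Remark~\ref{rem:sharp}. For
Kummer varieties the weights depend only on the group scheme \(A[2]\), that is,
on the Ekedahl--Oort type. Kraft's classification describes its connected part
by cyclic words in the letters \(F\) and \(V\), containing \(g\) letters \(F\) in
total. We recall the convention in Section~\ref{sec:kummer}.

\begin{theorem}\label{thm:kummer}
Let \(p=2\), let \(A\) be an abelian variety of dimension \(g\ge2\), and let
\(X=A/\{\pm1\}\). The weights are the periodic binary fractions obtained by
reading the Kraft words from just after each letter \(F\), with \(F=1\) and
\(V=0\). Exactly one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
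\item \(A\) is a supersingular surface, and \(X\) is not log canonical.
\item \(A\) is a superspecial threefold, and \(X\) is log canonical but not klt.
\item \(X\) is canonical, and its resolutions have Kodaira dimension zero and
geometric genus one.
\end{enumerate}
\end{theorem}

Thus the rationality of supersingular Kummer surfaces does not persist: no
Kummer variety of dimension at least four is rational, and in dimension three
only the superspecial one can be.

The sections are arranged as follows. Section~\ref{sec:setup} introduces certain
seminorms on Cartier modules. Section~\ref{sec:weights} uses them to define the
weights and to compute the leading terms of \(\sigma\).
Section~\ref{sec:blowup} constructs the model \(Y\), proves
Theorem~\ref{thm:resolution}, and computes discrepancies.
Section~\ref{sec:classification} estimates \(\theta\) and completes the proofs of
Theorems~\ref{thm:criterion} and~\ref{thm:kummer}.

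\section{Basic notions and conventions}\label{sec:setup}

Let \(\widehat A\) be the formal group of \(A\), and let \(M\) be its Cartier
module of \(p\)-typical curves. We use the following standard facts;
see~\cite{Zink}.

\begin{enumerate}[label=\textup{(C\arabic*)}]
\item \(M\) is a module over the Witt ring \(W(k)\), with additive operators
\(F\) and \(V\), and is functorial in \(\widehat A\). For \(a\in k\),
\[
  (V\gamma)(t)=\gamma(t^p),\qquad ([a]\gamma)(t)=\gamma(at),\qquad
  [a]V=V[a^p],\qquad FV=VF=p.
\]
The operator \(V\) is injective, \(M\) is \(V\)-adically complete and separated,
and \(M/VM=\Lie A\).

\item A \emph{\(V\)-basis} is a lift \(\gamma_1,\dots,\gamma_g\) of a basis of
\(M/VM\). Every \(\gamma\in M\) then has a unique \emph{normal form}
\[
  \gamma=\sum_{m\ge0}\sum_i V^m[a_{m,i}]\gamma_i,\qquad a_{m,i}\in k.
\]
The map \(x\mapsto\sum_i\gamma_i(x_i)\) is an isomorphism of formal schemes, and
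so defines coordinates \(x_1,\dots,x_g\) on \(\widehat A\).

\item For \(\gamma\in M\),
\[
  \gamma(x)+\gamma(y)=\gamma(x+y)+\sum_{n\ge1}(F^n\gamma)\bigl(S_n(x,y)\bigr).
\]
Here \(S_n\) is the \(n\)-th component of the Witt vector \([x]+[y]\). It is
homogeneous of degree \(p^n\) and divisible by \(xy\).
\end{enumerate}

A \emph{gauge} is a bounded function \(\mu\colon M\to\mathbb R_{\ge0}\) such that
\[
  \mu(\gamma+\beta)\le\max\{\mu(\gamma),\mu(\beta)\},\qquad
  \mu([a]\gamma)\le\mu(\gamma),\qquad
  \mu(V\gamma)=\mu(\gamma)/p.
\]
An example is the \(V\)-adic norm, given by \(|\gamma|=p^{-m}\) for
\(\gamma\in V^mM\setminus V^{m+1}M\) and \(|0|=0\). Every gauge is bounded by a
multiple of \(|\cdot|\), so the first inequality extends to convergent series.
For \(t>0\), the set \(\{\mu\le t\}\) contains some \(V^mM\). As \(M/V^mM\) is
killed by a power of \(p\), this set is a closed \(W(k)\)-submodule. By
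intersection the same is true for \(t=0\). For \(t<0\) we read \(\{\mu\le t\}\) as
zero.

A \(V\)-basis is \emph{orthogonal} for \(\mu\), with \emph{weights}
\(u_i=\mu(\gamma_i)\), if for all normal forms
\begin{equation}\label{eq:orth}
  \mu\Bigl(\sum V^m[a_{m,i}]\gamma_i\Bigr)=\max\{p^{-m}u_i: a_{m,i}\ne0\}.
\end{equation}

\begin{lemma}\label{lem:orthogonal}
Every gauge has an orthogonal basis. The number of weights \(u_i\le t\) is the
dimension of the image \(L_t\) of \(\{\mu\le t\}\) in \(M/VM\).
\end{lemma}

\begin{proof}
We first check that \(L_t=\bigcap_{t'>t}L_{t'}\) for \(t\ge0\). Given a vector in
the intersection, its lifts in \(\{\mu\le t'\}\) form a coset of a closed
submodule, and these cosets decrease as \(t'\) decreases to \(t\). Since \(M\) is
the inverse limit of the finite length modules \(M/V^mM\), it is linearly
compact. Hence the cosets have a common element.

We may therefore choose a basis adapted to the flag \((L_t)\), and lift a basis
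vector which first appears in \(L_{u_i}\) to a curve \(\gamma_i\) with
\(\mu(\gamma_i)=u_i\). The inequality \(\le\) in \eqref{eq:orth} is clear. For the
converse, let \(\mu(\gamma)=t\). The class of \(\gamma\) lies in \(L_t\), so
\(a_{0,i}\ne0\) implies \(u_i\le t\). Hence
\(\gamma-\sum_i[a_{0,i}]\gamma_i=V\gamma'\) with \(\mu(\gamma')\le pt\), and we
conclude by induction on \(m\). The last assertion follows from
\eqref{eq:orth}.
\end{proof}

The supremum of a uniformly bounded family of gauges is a gauge. We can thus
define the \emph{shift} \(\mu^+\) as the largest gauge satisfying
\[
  \mu^+\le\mu+|\cdot|.
\]
In particular \(\mu^+\ge|\cdot|\), and \(\mu\le\mu'\) implies
\(\mu^+\le\mu'^+\).

\begin{lemma}\label{lem:shift}
An orthogonal basis for \(\mu\) with weights \(u_i\) is orthogonal for \(\mu^+\)
with weights \(u_i+1\). Moreover, there is \(\lambda\in(0,1)\) such that
\(\mu^+(p\gamma)\le\lambda\mu^+(\gamma)\) for all \(\gamma\).
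\end{lemma}

\begin{proof}
Define \(\mu'\) by the right side of \eqref{eq:orth} with \(u_i+1\) in place of
\(u_i\). Then \(\mu'\le\mu+|\cdot|\). Any gauge bounded by \(\mu+|\cdot|\) is at
most \(u_i+1\) on \(\gamma_i\), hence is bounded by \(\mu'\). It remains to show
that \(\mu'\) is a gauge, and only the ultrametric inequality needs proof.

We claim that \(\{\mu'\le t\}\) equals the subgroup
\[
  H_t=\Bigl\{\sum_{m\ge0}V^m\beta_m:\ \beta_m\in\{\mu\le p^mt-1\}\Bigr\}.
\]
Grouping a normal form according to \(m\) gives \(\{\mu'\le t\}\subset H_t\).
Conversely, take \(\sum V^m\beta_m\in H_t\) and write
\(\beta_0=\sum_i[a_{0,i}]\gamma_i+V\beta'\). By orthogonality, \(a_{0,i}\ne0\)
implies \(u_i+1\le t\), and \(\beta'\in\{\mu\le p(t-1)\}\subset\{\mu\le pt-1\}\).
Replace \(\beta_1\) by \(\beta_1+\beta'\) and repeat. This produces a normal form
with \(\mu'\le t\), and proves the claim.

Finally, \(p\gamma_i\in VM\) and \(\mu(p\gamma_i)\le u_i\), so
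\(\mu^+(p\gamma_i)\le u_i+1/p\). Multiplying a normal form by \(p\), we see that
\(\lambda=\max_i(u_i+1/p)/(u_i+1)\) has the required property.
\end{proof}

The next lemma says that addition in \(\widehat A\) is coordinatewise to leading
order. Let \(R\) be a power series ring over \(k\) in finitely many variables of
nonnegative real weights. We write \(\wt f\) for the least weight of a monomial
of \(f\in R\).

\begin{lemma}\label{lem:sum}
Let \(\mu\) be a gauge with orthogonal basis \(\gamma_j\), weights \(u_j\), and
coordinates \(x_j\). Assume that \(\mu(p\gamma)\le\lambda\mu(\gamma)\) for some
\(\lambda\in(0,1)\) and all \(\gamma\). Let
\[
  \alpha=\sum_l\gamma_{j(l)}(f_l)\in\widehat A(R),
\]
where the \(f_l\in\fm_R\) tend to zero and \(\wt f_l\ge u_{j(l)}\). Then for every
\(j\),
\[
  \wt\Bigl(x_j(\alpha)-\sum_{j(l)=j}f_l\Bigr)\ge u_j/\lambda .
\]
\end{lemma}

\begin{proof}
Suppose that \(\wt f,\wt f'\ge u_i\). By (C3) and the normal forms of the
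\(F^n\gamma_i\), the sum \(\gamma_i(f)+\gamma_i(f')\) equals \(\gamma_i(f+f')\)
plus correction terms
\[
  \gamma_j\bigl(a\,S_n(f,f')^{p^m}\bigr),\qquad n\ge1,
\]
where \(V^m[a]\gamma_j\) is a nonzero term of \(F^n\gamma_i\). Since
\(V^nF^n=p^n\),
\[
  p^{-m}u_j\le\mu(F^n\gamma_i)=p^n\mu(p^n\gamma_i)\le\lambda p^nu_i.
\]
So the argument of this correction term has weight at least
\(p^{m+n}u_i\ge u_j/\lambda\). Its \(\fm_R\)-adic order exceeds those of both
\(f\) and \(f'\).

Work modulo a power of \(\fm_R\), so that all sums are finite. Merge the terms of
\(\alpha\) with the same index into one main term. Then merge the resulting
corrections into the main terms, and repeat. The least order of a correction
increases in each round, so the process stops. At the end, the argument of the
\(j\)-th main term is \(x_j(\alpha)\). It differs from \(\sum_{j(l)=j}f_l\) by
arguments of corrections, all of weight at least \(u_j/\lambda\).
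\end{proof}

The terms canonical, klt and log canonical refer to all prime divisors on
normal birational models. Tame stacks are algebraic stacks with finite inertia
and linearly reductive stabilizers. In particular, \(\mu_r\) is allowed when
\(p\mid r\).

\section{The weights of an automorphism}\label{sec:weights}

\subsection{The fixed point equation}

The operator \(\pi\) acts on \(M\) and commutes with \(V\) and with every
\([a]\). Hence \(T\mu:=\mu^+\circ\pi\) is a gauge whenever \(\mu\) is. We solve
\(T\mu=\mu\) by the usual iteration for monotone concave
operators~\cite{Krasnoselskii}.

\begin{proposition}\label{prop:gauge}
There is a unique gauge \(\nu\) such that
\[
  \nu(\gamma)=\nu^+(\pi\gamma)\qquad(\gamma\in M).
\]
It is the increasing limit of the gauges \(T^n0\), and
\begin{equation}\label{eq:bounds}
  |\pi\gamma|\le\nu(\gamma)\le\sum_{j\ge1}|\pi^j\gamma|.
\end{equation}
\end{proposition}

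\begin{proof}
The relation \((1+\pi)^p=1\) gives \(\pi^p\in p\mathbb Z[\pi]\), so
\(|\pi^p\gamma|\le|\gamma|/p\). Thus the sum in \eqref{eq:bounds} is at most
\(b|\pi\gamma|\le b|\gamma|\), where \(b=p^2/(p-1)\). For any gauge \(\mu\) we have
\[
  |\pi\gamma|\le T\mu(\gamma)\le\mu(\pi\gamma)+|\pi\gamma|.
\]
Iterating this shows that \eqref{eq:bounds} holds for every fixed point of
\(T\), and for \(\nu_n:=T^n0\) when \(n\ge1\). The \(\nu_n\) increase because \(T\)
is monotone. Let \(\nu\) be their supremum. It is a gauge, and
\(\nu_1\le\nu\le b\nu_1\).

Put \(\rho=b/(b+1)\). Suppose that \(\mu\le b|\cdot|\) and
\(\mu'\le(1+\varepsilon)\mu\), with \(\varepsilon\ge0\). Then
\(\mu'+|\cdot|\le(1+\rho\varepsilon)(\mu+|\cdot|)\). By the definition of the
shift,
\begin{equation}\label{eq:contract}
  T\mu'\le(1+\rho\varepsilon)T\mu.
\end{equation}
Apply this \(m\) times to \(\nu_n\le b\nu_1\) and let \(n\) tend to infinity. We
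get \(\nu\le(1+\rho^m(b-1))\nu_{m+1}\). Hence
\[
  \nu_{m+2}\le T\nu\le(1+\rho^{m+1}(b-1))\nu_{m+2}
\]
for all \(m\), so \(T\nu=\nu\). Any two fixed points \(\nu,\nu'\) satisfy
\(\nu'\le b\nu\) by \eqref{eq:bounds}. Iterating \eqref{eq:contract} gives
\(\nu'\le\nu\), and uniqueness follows by symmetry.
\end{proof}

From now on \(\gamma_1,\dots,\gamma_g\) is an orthogonal basis for \(\nu\). Its
weights are the \emph{weights} \(w_1,\dots,w_g\) of \((A,\sigma)\). By
Lemma~\ref{lem:shift} and the fixed point equation, there is \(\lambda<1\) with
\(\nu^+(p\gamma)\le\lambda\nu^+(\gamma)\) and
\(\nu(p\gamma)\le\lambda\nu(\gamma)\). So Lemma~\ref{lem:sum} applies to both
\(\nu\) and \(\nu^+\).

By \eqref{eq:bounds}, \(\nu(\gamma)=0\) exactly when \(\pi\gamma=0\). Since
\(k[[t]]\) is reduced, this means that \(\gamma\) is a curve in the smooth group
\(Z\). Therefore \(L_0=\Lie Z\), and exactly \(c\) weights are positive. We order
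the basis so that these are \(w_1,\dots,w_c\).

\begin{remark}
Let \(A=\mathbb G_a^g\) with a linear action, and take the lines along a Jordan
basis as the \(\gamma_i\). A block of size \(d\) has weights \(0,1,\dots,d-1\).
In this case \(\theta\) is Yasuda's invariant, our blowup is the one
in~\cite{FanLi}, and Theorem~\ref{thm:criterion}(i) is due to
Yasuda~\cite{Yasuda19}.
\end{remark}

Give the coordinate \(x_i\) the weight \(w_i\). In
\(\widehat\cO_{A,0}=k[[x_1,\dots,x_g]]\), with maximal ideal \(\fm\), let \(J_u\)
and \(J_{>u}\) be the ideals of series of weight at least \(u\) and greater than
\(u\).

\begin{lemma}\label{lem:canonical}
The ideals \(J_u\) do not depend on the orthogonal basis. They are preserved by
every group automorphism \(h\) of \(A\) which normalizes \(P\).
\end{lemma}

\begin{proof}
Let \(\gamma'_i\) be a second orthogonal basis, with coordinates \(x'_i\) and
weights \(w'_i\). A nonzero term \(V^m[a]\gamma_j\) of \(\gamma'_i\) has
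\(p^mw'_i\ge w_j\). Lemma~\ref{lem:sum}, applied to \(\sum_i\gamma'_i(x'_i)\),
shows that \(x_j\) has weight at least \(w_j\) as a series in \(x'\). The first
assertion follows by symmetry.

For the second, it suffices to show that \(\nu\circ h=\nu\). Note that
\((\nu\circ h)^+=\nu^+\circ h\). For \(h=\sigma\), this shows that \(\nu\circ\sigma\)
is fixed by \(T\), so \(\sigma\) preserves \(\nu\) and \(\nu^+\). Hence no element
of \(\mathbb Z[\sigma]\) increases \(\nu^+\). In general, write
\(h\sigma h^{-1}=\sigma^r\). The elements \(\sigma^r-1\) and \(\sigma-1\) divide
each other in \(\mathbb Z[\sigma]\), so \(\nu^+\circ(\sigma^r-1)=\nu\). Thus
\[
  T(\nu\circ h)=\nu^+\circ(\sigma^r-1)\circ h=\nu\circ h,
\]
and we conclude by uniqueness.
\end{proof}

\subsection{The leading terms of the action}

Write \(\pi\gamma_i=\sum_{m,j}V^m[a_{i,m,j}]\gamma_j\) in normal form. Since
\(\nu^+(\pi\gamma_i)=w_i\),
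\begin{equation}\label{eq:support}
  a_{i,m,j}\ne0\quad\Longrightarrow\quad p^mw_i\ge w_j+1.
\end{equation}
Collect the terms with equality into the additive polynomials
\[
  D_j:=\sum_{(i,m):\ p^mw_i=w_j+1}a_{i,m,j}\,x_i^{p^m}\ \in k[x_1,\dots,x_c],
  \qquad 1\le j\le g.
\]

\begin{proposition}\label{prop:leading}
The following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(\pi^*x_j\equiv D_j\) modulo \(J_{>w_j+1}\).
\item \(\sigma^*x_j-x_j\equiv D_j\) modulo \(J_{>w_j+1}+\fm J_{w_j+1}\).
\item The only common zero of \(D_1,\dots,D_g\) in \(k^c\) is the origin.
\end{enumerate}
\end{proposition}

\begin{proof}
We have
\[
  \pi\Bigl(\sum_i\gamma_i(x_i)\Bigr)
  =\sum_{i,m,j}\gamma_j\bigl(a_{i,m,j}x_i^{p^m}\bigr).
\]
So (i) follows from \eqref{eq:support} and Lemma~\ref{lem:sum} for \(\nu^+\).

Write the group law as \(x'_j+x''_j+R_j(x',x'')\). Every monomial of \(R_j\)
involves both sets of variables. By Lemma~\ref{lem:sum} for \(\nu\), it has
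weight at least \(w_j/\lambda\) when \(x'_i\) and \(x''_i\) have weight \(w_i\).
Since \(\sigma=1+\pi\),
\[
  \sigma^*x_j-x_j=\pi^*x_j+R_j(x,\pi^*x).
\]
By (i), substituting \(\pi^*x\) for \(x''\) raises the weight of each monomial by
at least one. Hence \(R_j(x,\pi^*x)\) lies in \(J_{>w_j+1}\) if \(w_j>0\), and in
\(\fm J_1\) if \(w_j=0\). This proves (ii).

For (iii), suppose that \(\xi\ne0\) is a common zero. Each \(D_j\) involves only
variables whose weights lie in a single coset of \(p^{\mathbb Z}\) in
\(\mathbb R_{>0}\). So we may assume that \(\xi\) is supported on one such coset.
Choose \(t>0\) and integers \(r_i\ge0\) with \(w_i=p^{r_i}t\) whenever
\(\xi_i\ne0\). The curve \(\gamma=\sum_iV^{r_i}[\xi_i]\gamma_i\) has
\(\nu(\gamma)=t\), and
\[
  \pi\gamma=\sum_{i,m,j}V^{r_i+m}\bigl[a_{i,m,j}\xi_i^{p^m}\bigr]\gamma_j.
\]
A nonzero term has \(\nu^+\)-value \(p^{-r_i-m}(w_j+1)\le t\), with equality
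exactly when \(p^mw_i=w_j+1\). The values smaller than \(t\) are bounded away from
\(t\). For fixed \(j\), all terms of value \(t\) have the same exponent
\(r=r_i+m\). Their sum is \(V^r\omega\gamma_j\), where \(\omega\in W(k)\) reduces to
\(D_j(\xi)=0\). Thus \(\omega\in pW(k)\), and this sum has value at most
\(\lambda t\). We obtain \(\nu^+(\pi\gamma)<t=\nu(\gamma)\), a contradiction.
\end{proof}

\begin{corollary}\label{cor:cycles}
There are an injection \(\tau\colon\{1,\dots,c\}\to\{1,\dots,g\}\) and integers
\(e_i\ge0\) such that
\begin{equation}\label{eq:cycle}
  p^{e_i}w_i=w_{\tau(i)}+1\qquad(1\le i\le c).
\end{equation}
In particular, the weights are rational. If \(c=g\), then
\[
  w_i=\sum_{n\ge1}p^{-(e_i+e_{\tau(i)}+\dots+e_{\tau^{n-1}(i)})},
\]
and the local ring of the scheme \(\ker\pi\) at the origin has length
\(p^{e_1+\dots+e_g}\).
\end{corollary}

\begin{proof}
Any \(r\) of the variables \(x_1,\dots,x_c\) together occur in at least \(r\) of
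the \(D_j\). Otherwise there would be a nonzero common zero on the corresponding
coordinate subspace. Hall's marriage theorem gives an injection \(\tau\) such
that \(x_i\) occurs in \(D_{\tau(i)}\), and \eqref{eq:cycle} follows.

Starting from \(i\) and iterating \(\tau\), we either reach an index of weight
zero or return to \(i\). In the second case \((p^e-1)w_i\) is a positive integer,
where \(e\) is the sum of the exponents along the cycle. In both cases \(w_i\) is
rational, and each cycle has \(e>0\). If \(c=g\), iterating \eqref{eq:cycle} gives
the series. Moreover, the \(D_j\) then form a weighted homogeneous regular
sequence, and they are the initial forms of the \(\pi^*x_j\). So the length is
\(\prod_j(w_j+1)/\prod_iw_i=p^{e_1+\dots+e_g}\).
\end{proof}

\section{The weighted blowup and its quotient}\label{sec:blowup}

Fix an integer \(\delta\ge1\) such that all \(n_i:=\delta w_i\) are integers.

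\subsection{The construction}

Let \(q\colon A\to\bar A:=A/Z\) be the quotient map, which is smooth. The curves
\(q\gamma_1,\dots,q\gamma_c\) form a \(V\)-basis for \(\bar A\), while
\(q\gamma_i=0\) for \(i>c\). So the associated coordinates on the formal group of
\(\bar A\) pull back to \(x_1,\dots,x_c\). Their monomials of weight at least
\(n/\delta\) generate an ideal of finite colength, which defines an ideal sheaf
on \(\bar A\), trivial away from the origin. Let \(\cI_n\subset\cO_A\) be its
pullback, with \(\cI_n=\cO_A\) for \(n\le0\).

The ideal \(\cI_n\) is invariant under translation by \(Z\), and its completion
at the origin is \(J_{n/\delta}\). An affine automorphism which normalizes \(P\)
preserves \(Z\). It is therefore the composite of a group automorphism
normalizing \(P\) and a translation by a point of \(Z\). By
Lemma~\ref{lem:canonical}, it preserves every \(\cI_n\).

We use W{\l}odarczyk's cobordant form of the weighted blowup~\cite{Wlodarczyk}.
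Put
\[
  \cR:=\bigoplus_{n\in\mathbb Z}\cI_ns^{-n}\subset\cO_A[s,s^{-1}],\qquad
  B:=\Spec_A\cR\setminus V(\cR_{>0}),\qquad E:=\{s=0\}\subset B,
\]
where \(s\) has degree \(-1\) and is fixed by \(P\). The actions of \(P\) and
\(\Gm\) on \(B\) commute. The quotient \(B/\Gm\) is the weighted blowup of \(A\),
and \(B\setminus E=(A\setminus Z)\times\Gm\).

Replacing the formal coordinates on \(\bar A\) by sufficiently close regular
functions does not change the ideals \(\cI_n\). Hence, on a neighborhood \(U\) of
\(Z\), there is a smooth map \(U\to\mathbb A^c\) along which \(\Spec_U\cR\) is the
base change of
\begin{equation}\label{eq:chart}
  \mathbb A^{c+1}\longrightarrow\mathbb A^c,\qquad
  (s,y_1,\dots,y_c)\longmapsto(s^{n_1}y_1,\dots,s^{n_c}y_c).
\end{equation}
In this chart, \(B\) is given by \((y_1,\dots,y_c)\ne0\). In particular, \(\cR\)
is finitely generated, and \(B\) and \(E\) are smooth.

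\begin{proposition}\label{prop:principal}
The fixed scheme of \(\sigma\) on \(B\) is the Cartier divisor \(\delta E\).
\end{proposition}

\begin{proof}
The action is free on \(B\setminus E\). Let \(z\) be a closed point of \(E\).
Translations by \(Z\) commute with \(\sigma\), so we may assume that \(z\) lies
over the origin of \(A\). After base change to \(\widehat\cO_{A,0}\), use the
formal coordinates and put \(y_j=x_js^{-n_j}\) for all \(j\le g\). The maximal
ideal at \(z\) is generated by \(s\) and the \(y_j-y_j(z)\).

The polynomial \(D_j\) is homogeneous, so \(D_j(x)=s^{n_j+\delta}D_j(y)\).
Elements of \(J_{>w_j+1}\) are divisible by \(s^{n_j+\delta+1}\), and elements of
\(\fm J_{w_j+1}\) lie in \(s^{n_j+\delta}\fm\cR\). By
Proposition~\ref{prop:leading}(ii),
\[
  \sigma^*y_j-y_j=s^\delta\bigl(D_j(y_1,\dots,y_c)+r_j\bigr),\qquad r_j(z)=0.
\]
Since \((y_1(z),\dots,y_c(z))\ne0\), Proposition~\ref{prop:leading}(iii) shows
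that one of the factors \(D_j(y)+r_j\) is a unit at \(z\). Thus \(z\) is fixed,
and the augmentation ideal at \(z\) is \((s^\delta)\).
\end{proof}

We now apply the theorem of Kir\'aly and
L\"utkebohmert~\cite[Theorem~2]{KL}, as Fan and Li do in the linear
case~\cite{FanLi}. It says the following. If a group \(P\) of prime order acts on
a regular local ring \(S\), and the augmentation ideal
\((\sigma^*f-f:f\in S)\) is principal, then \(S^P\) is regular and
\(S=S^P[y]\) is free over \(S^P\) for some \(y\in S\).

\begin{proposition}\label{prop:smooth}
The quotient \(Q:=B/P\) and its divisor \(E_Q:=\{s=0\}\) are smooth. The
Jacobian of \(B\to Q\) has divisor \((p-1)\delta E\).
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:principal} and the quoted theorem, \(Q\) is smooth and
\(B\to Q\) is flat. The regular scheme \(E\) is faithfully flat over \(E_Q\), so
\(E_Q\) is regular. At a closed point of \(E\), write the local ring as
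\(S=S^P[y]\). The Jacobian ideal is generated by
\(\prod_{r=1}^{p-1}(y-\sigma^{r*}y)\). Each \(\sigma^r\) generates \(P\), so each
factor generates the augmentation ideal \((s^\delta)\).
\end{proof}

\subsection{The resolution}

We use the destackification theorem of Bergh~\cite{Bergh} and
Bergh--Rydh~\cite[Theorem~B and the remark on projectivity]{BerghRydh}. Let
\(\cY\) be a smooth tame stack of finite type over \(k\), with an ordered simple
normal crossings divisor. Then there is a sequence of blowups in smooth centers
and root constructions after which the coarse space is smooth, and the total
transform of the divisor together with the exceptional divisors has simple
normal crossings on it. The induced morphism of coarse spaces is projective.
The sequence is functorial for smooth stabilizer preserving morphisms. In
particular, it is trivial on any open subscheme disjoint from the divisor.

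\begin{proof}[Proof of Theorem~\ref{thm:resolution}]
Put \(\cY:=[Q/\Gm]\), which is smooth by Proposition~\ref{prop:smooth}. Taking
norms shows that \(Q\) is the complement of \(V(\cR^P_{>0})\) in
\(\Spec_X\cR^P\). So \(Q\) is covered by \(\Gm\)-stable affine opens on which some
homogeneous \(f\in\cR^P\) of degree \(r>0\) is invertible. Over such an open,
\(\cY=[\{f=1\}/\mu_r]\). Hence \(\cY\) is tame with stabilizers of the stated form,
and its coarse space is
\[
  Y=\Proj_X\bigoplus_{n\ge0}\cI_n^P=(B/\Gm)/P.
\]
This is projective over \(X\). The complement of the smooth divisor
\([E_Q/\Gm]\) in \(\cY\) is the scheme \((A\setminus Z)/P\). Destackification of
this pair gives the required resolution of \(X\).

Now let \(G\) be as in the last assertion, with Sylow \(p\)-subgroup \(P\). If
\(P\) has no fixed point, then \([(A/P)/(G/P)]\) is a smooth tame stack with coarse
space \(A/G\), and we destackify it. Otherwise, move the origin to a fixed point,
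so that \(P\) acts by group automorphisms. Then \(G\) preserves the ideals
\(\cI_n\), and \(G/P\) acts on \(Q\) commuting with \(\Gm\). The stack
\([Q/(\Gm\times G/P)]\) is smooth and tame, since \(G/P\) has order prime to
\(p\). Its coarse space is projective and birational over \(A/G\), and we
destackify again.
\end{proof}

\subsection{The discrepancies}

Let \(\omega\) be a nonzero translation invariant top form on \(A\). The
determinant of \(\sigma\) on \(\Lie A\) is a \(p\)-th root of unity, hence one. So
\(\omega\) descends to a rational top form \(\eta\) on \(X\). If \(c\ge2\), then
\(A\to X\) is \'etale in codimension one, and \(\eta\) generates \(\omega_X\).

Let \(v\) be a divisorial valuation of a function field of dimension \(d\) over
\(k\), with any positive normalization. Choose a uniformizer \(z_1\), and units
\(z_2,\dots,z_d\) lifting a separating transcendence basis of the residue field.
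For a rational top form \(\zeta\), put
\[
  \ell_v(\zeta):=v\bigl(\zeta/(\dlog z_1\wedge\dots\wedge\dlog z_d)\bigr).
\]
For \(v=\ord_D\) this is \(\ord_D(\zeta)+1\). Thus, when \(c\ge2\), the log
discrepancy of a prime divisor \(D\) over \(X\) is \(\ell_{\ord_D}(\eta)\).

\begin{proposition}\label{prop:discrepancy}
Assume \(c\ge2\). All log discrepancies of \(X\) are nonnegative if and only if
\(\theta\ge p-1\). They are all positive if and only if \(\theta>p-1\).
\end{proposition}

\begin{proof}
By \eqref{eq:chart}, the form \(\omega\wedge\dlog s\) is \(s^{\delta\theta}\) times
a generator of \(\omega_B(E)\). Proposition~\ref{prop:smooth} then gives
\[
  \eta\wedge\dlog s=s^{\delta(\theta-p+1)}\zeta,
\]
where \(\zeta\) generates \(\omega_Q(E_Q)\).

Let \(v\) be a divisorial valuation of \(K=k(X)\) with value group \(\mathbb Z\).
For a rational number \(t\ge0\), define a valuation of \(k(Q)=K(s)\) by
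\[
  v_t\Bigl(\sum f_is^i\Bigr)=\min_i\bigl(v(f_i)+it\bigr).
\]
Write \(t=m/n\) in lowest terms, and choose integers with \(m'n+n'm=1\). If
\(z_1\) is a uniformizer of \(v\), then \(z_1^{m'}s^{n'}\) is a uniformizer of
\(v_t\). The residue field of \(v_t\) is purely transcendental over that of \(v\),
generated by the class of \(s^n/z_1^m\). So \(v_t\) is divisorial. This monomial
change of variables has determinant \(\pm1\), and hence
\(\ell_{v_t}(\eta\wedge\dlog s)=\ell_v(\eta)\). We obtain
\begin{equation}\label{eq:discrepancy}
  \ell_v(\eta)=\delta(\theta-p+1)\,t+\ell_{v_t}(\zeta).
\end{equation}

Suppose that \(v\) has a center on \(X\). On an affine neighborhood of the center,
take
\[
  t=\min\{v(f)/n:\ n\ge1,\ 0\ne f\in\cI_n^P\}.
\]
The minimum is attained because \(\cR^P\) is finitely generated. Then \(v_t\) is
nonnegative on \(\cR^P\) and is zero on some homogeneous element of positive
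degree. So \(v_t\) has a center on \(Q\). Since \(Q\) and \(E_Q\) are smooth,
\(\ell_{v_t}(\zeta)\ge0\). The inequality is strict if \(t=0\), because the center
is then not contained in \(E_Q\). Now \eqref{eq:discrepancy} proves both ``if''
statements.

Conversely, consider the order of vanishing along a component of \(E_Q\). It is
\(\Gm\)-invariant, so its value on \(\sum f_is^i\) is the least of its values on
the terms. It restricts to a divisorial valuation of \(K\), centered on a
component of \(E_Q/\Gm\subset Y\). It is therefore a multiple of some \(v_t\) with
\(t>0\). For this valuation \(\ell_{v_t}(\zeta)=0\), and \eqref{eq:discrepancy}
shows that \(\ell_v(\eta)\) has the sign of \(\theta-p+1\).
\end{proof}

\section{The quotients with canonical singularities}\label{sec:classification}

In this section \(A\) is an abelian variety, except in the proof of
Theorem~\ref{thm:criterion}(i).

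\subsection{Lower bounds for the weights}

The automorphism \(\sigma\) descends to \(\bar A=A/Z\), and \(\pi\) induces an
equivariant isogeny \(\bar A\to\pi(A)\). Since \(1+\sigma+\dots+\sigma^{p-1}\)
kills \(\pi(A)\), it kills \(\bar A\). So \(\sigma\) has order \(p\) on \(\bar A\),
and \(\pi^{p-1}\) is \(p\) times an automorphism there. Hence \(\pi\) is an
isogeny of \(\bar A\), with
\begin{equation}\label{eq:degree}
  \deg(\pi\colon\bar A\to\bar A)=p^{2c/(p-1)}.
\end{equation}
In particular, \(p-1\) divides \(2c\).

\begin{lemma}\label{lem:quotient}
We have \(\theta(A,\sigma)\ge\theta(\bar A,\sigma)\).
\end{lemma}

\begin{proof}
Let \(\mu\) and \(\bar\mu\) be gauges for \(A\) and \(\bar A\) with
\(\bar\mu\circ q\le\mu\). Then \(\bar\mu^+\circ q\) is a gauge bounded by
\(\mu+|\cdot|\), and hence by \(\mu^+\). Thus \((T\bar\mu)\circ q\le T\mu\).
Iterating from zero gives \(\bar\nu\circ q\le\nu\), where \(\bar\nu\) is the fixed
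gauge for \(\bar A\). So the \(V\)-basis \(q\gamma_1,\dots,q\gamma_c\) satisfies
\(\bar\nu(q\gamma_i)\le w_i\). By Lemma~\ref{lem:orthogonal}, for every \(t\) the
gauge \(\bar\nu\) has at least as many weights \(\le t\) as there are among
\(w_1,\dots,w_c\). The inequality follows.
\end{proof}

\begin{proposition}\label{prop:bound}
If \(p=2\), then \(\theta\ge c/3\). If \(p\) is odd, then \(\theta\ge c(p-1)/4\).
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:quotient} we may assume that \(A=\bar A\), so that \(c=g\). Use
the notation of Corollary~\ref{cor:cycles}. By \eqref{eq:degree}, the average of
the \(e_i\) is at most \(2/(p-1)\). Since \(\tau\) is a permutation, the average
over \(i\) of \(e_i+\dots+e_{\tau^{n-1}(i)}\) is at most \(2n/(p-1)\).

Let \(\varphi\) be the function on \(\mathbb R_{\ge0}\) that equals \(p^{-x}\) at
the integers and is affine between consecutive integers. It is convex and
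decreasing. Jensen's inequality and the series for \(w_i\) give
\[
  \theta\ge c\sum_{n\ge1}\varphi\Bigl(\frac{2n}{p-1}\Bigr).
\]
For \(p=2\), the sum is \(\sum_{n\ge1}4^{-n}=1/3\). For odd \(p\), put
\(r=(p-1)/2\). The sum is
\[
  \sum_{j\ge0}p^{-j}\sum_{l=1}^r\Bigl(1-\frac lr\cdot\frac{p-1}p\Bigr)
  =\frac p2-\frac{r+1}2=\frac{p-1}4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We have seen that \(\eta\) generates \(\omega_X\). So the log discrepancies are
integers, and klt is equivalent to canonical. Part (i) now follows from
Proposition~\ref{prop:discrepancy}.

Let \(A\) be an abelian variety, and let \(\widetilde X\to X\) be a resolution.
Then
\[
  H^0(\widetilde X,mK_{\widetilde X})\subset H^0(X,mK_X)=k\eta^m
  \qquad(m\ge1).
\]
The form \(\eta^m\) is regular on \(\widetilde X\) exactly when \(X\) is canonical.
So all plurigenera are one if \(\theta>p-1\), and all are zero otherwise. The
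lower bounds are Proposition~\ref{prop:bound}, and they exceed \(p-1\) when
\(c\ge5\). If \(p\ge11\), then \(c\ge(p-1)/2\ge5\) by \eqref{eq:degree}.
\end{proof}

\begin{remark}\label{rem:sharp}
For odd \(p\), let \(A\) be the Jacobian of \(y^2=x^p-x\), with \(\sigma\) induced
by \(x\mapsto x+1\). Then \(c=g=(p-1)/2\) and \(\deg\pi=p\). Each cycle of \(\tau\)
contains a positive exponent. So there is a single cycle, with exponents
\(1,0,\dots,0\), and the weights are \(\frac12,\frac32,\dots,\frac{p-2}2\). Thus
the bound of Proposition~\ref{prop:bound} is attained. For \(p=7\) we get
\(\theta=9/2<6\), and \(X\) is not log canonical. For \(p=5\), the diagonal action
on \(A\times A\) has \(c=4\) and \(\theta=4\), and the quotient is not canonical.
\end{remark}

\subsection{Kummer varieties in characteristic two}\label{sec:kummer}

Let \(p=2\) and \(\sigma=-1\), and let \(f\) be the \(2\)-rank of \(A\). Then
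\(c=g\) and \(\nu(\gamma)=\nu^+(2\gamma)\). The space \(N:=M/2M\), of dimension
\(2g-f\), is the covariant Dieudonn\'e module of the connected part of \(A[2]\).

We recall Kraft's classification~\cite{Kraft}; see also~\cite{Oort01}. There are
a permutation \(\kappa\) of \(\{1,\dots,g\}\), integers \(d_i\ge1\), and elements
\(b_i\in N\) such that the \(V^mb_{\kappa(i)}\) with \(0\le m<d_i\) form a basis of
\(N\), and
\[
  Fb_i=V^{d_i-1}b_{\kappa(i)},\qquad V^{d_i}b_{\kappa(i)}=0.
\]
The cycle of \(\kappa\) through \(i\) corresponds to the cyclic word
\(FV^{d_i-1}FV^{d_{\kappa(i)}-1}\cdots\). The words without any letter \(V\)
describe the multiplicative part of \(A[2]\), which has order \(2^f\). The binary
fractions in Theorem~\ref{thm:kummer} are
\[
  w'_i:=\sum_{n\ge1}2^{-(d_i+d_{\kappa(i)}+\dots+d_{\kappa^{n-1}(i)})}.
\]

\begin{proposition}\label{prop:kraft}
Up to order, the weights of \((A,-1)\) are \(w'_1,\dots,w'_g\).
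\end{proposition}

\begin{proof}
For \(0<x\le2\), let \(N_x\) be the image of \(\{\nu^+\le x\}\) in \(N\). We show
that this filtration satisfies the recursion of Oort's canonical
filtration~\cite{Oort01}:
\begin{equation}\label{eq:oort}
  N_2=N,\qquad N_{x/2}=VN_x,\qquad N_{1+x/2}=F^{-1}N_x.
\end{equation}
By \eqref{eq:bounds} we have \(0<w_i\le1\). So Lemma~\ref{lem:shift} gives
\begin{equation}\label{eq:levels}
  \{\nu^+\le1+y\}=\{\nu\le y\}+VM\qquad(0\le y\le1).
\end{equation}
The cases \(y=1\) and \(y=0\) give the first two identities in \eqref{eq:oort}.
For the third, note that
\[
  \nu^+(F\gamma)=2\nu^+(VF\gamma)=2\nu(\gamma),\qquad 2M=FVM.
\]
Hence \(F\gamma\in\{\nu^+\le x\}+2M\) if and only if
\(\gamma\in\{\nu\le x/2\}+VM\), and \eqref{eq:levels} applies.

Next give the basis vector \(V^mb_j\) the value \(2^{-m}(w'_j+1)\), and let
\(N'_x\) be the span of the basis vectors of value at most \(x\). Since
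\(0<w'_j\le1\), all values are at most two, and a value is at most one exactly
when \(m\ge1\). The operator \(V\) either kills a basis vector or halves its
value. The operator \(F\) kills the basis vectors with \(m\ge1\). It sends the
\(b_i\) to distinct basis vectors, of values
\[
  2^{1-d_i}(w'_{\kappa(i)}+1)=2w'_i.
\]
Therefore \((N'_x)\) also satisfies \eqref{eq:oort}.

Every dyadic rational in \((0,2]\) is obtained from \(2\) by the maps
\(x\mapsto x/2\) and \(x\mapsto1+x/2\). So \(N_x=N'_x\) for all such \(x\). By
\eqref{eq:levels} and Lemma~\ref{lem:orthogonal}, for every dyadic
\(y\in(0,1]\),
\[
  \#\{i:w_i\le y\}=\dim N_{1+y}/VN=\dim N'_{1+y}/VN=\#\{i:w'_i\le y\}.
\]
The two multisets of weights therefore agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kummer}]
The description of the weights is Proposition~\ref{prop:kraft}. Since
\(\sum d_i=2g-f\), convexity of \(2^{-x}\) gives
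\begin{equation}\label{eq:kummer}
  \theta\ge g\sum_{n\ge1}2^{-n(2g-f)/g}=\frac{g}{2^{2-f/g}-1}\ge\frac g3.
\end{equation}
By strict convexity, applied to the terms with \(n=1\), we have \(\theta=g/3\) if
and only if every \(d_i\) equals two. The \(a\)-number of \(A\) is
\[
  \dim N/(FN+VN)=\#\{i:d_i\ge2\}.
\]
As \(\sum d_i\le2g\), it equals \(g\) exactly when every \(d_i\) equals two. By
Oort's theorem~\cite{Oort75}, the \(a\)-number is \(g\) exactly when \(A\) is
superspecial.

Thus \(\theta>1\) if \(g\ge4\). If \(g=3\), then \(\theta\ge1\), with equality
exactly for superspecial \(A\). If \(g=2\) and \(f\ge1\), then \eqref{eq:kummer}
gives \(\theta\ge2/(2^{3/2}-1)>1\).

Finally let \(g=2\) and \(f=0\), which is the case of supersingular surfaces.
There are two letters \(F\) and two letters \(V\), and every word contains both
letters. Either every \(d_i\) is two, or there is the single word \(FFVV\). The
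weights are \((\frac13,\frac13)\) and \((\frac35,\frac15)\) respectively, so
\(\theta<1\). All the assertions now follow from Theorem~\ref{thm:criterion}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bergh}
D.~Bergh, \emph{Functorial destackification of tame stacks with abelian
stabilisers}, Compos. Math. \textbf{153} (2017), 1257--1315.

\bibitem{BerghRydh}
D.~Bergh and D.~Rydh, \emph{Functorial destackification and weak factorization
of orbifolds}, arXiv:1905.00872.

\bibitem{CP}
V.~Cossart and O.~Piltant, \emph{Resolution of singularities of threefolds in
positive characteristic I, II}, J. Algebra \textbf{320} (2008), 1051--1082, and
\textbf{321} (2009), 1836--1976.

\bibitem{FanLi}
L.~Fan and H.~Li, \emph{Resolutions of linear \(p\)-cyclic quotient
singularities}, arXiv:2609.07182.

\bibitem{Katsura}
T.~Katsura, \emph{On Kummer surfaces in characteristic 2}, Proceedings of the
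International Symposium on Algebraic Geometry (Kyoto, 1977), Kinokuniya, 1978,
525--542.

\bibitem{KL}
F.~Kir\'aly and W.~L\"utkebohmert, \emph{Group actions of prime order on local
normal rings}, Algebra Number Theory \textbf{7} (2013), 63--74.

\bibitem{KollarLarsen}
J.~Koll\'ar and M.~Larsen, \emph{Quotients of Calabi--Yau varieties}, Algebra,
Arithmetic, and Geometry, Vol.~II, Progr. Math. 270, Birkh\"auser, 2009,
179--211.

\bibitem{Kraft}
H.~Kraft, \emph{Kommutative algebraische \(p\)-Gruppen (mit Anwendungen auf
\(p\)-divisible Gruppen und abelsche Variet\"aten)}, manuscript, Bonn, 1975.

\bibitem{Krasnoselskii}
M.~A. Krasnosel'skii, \emph{Positive Solutions of Operator Equations},
Noordhoff, 1964.

\bibitem{Oort75}
F.~Oort, \emph{Which abelian surfaces are products of elliptic curves?}, Math.
Ann. \textbf{214} (1975), 35--47.

\bibitem{Oort01}
F.~Oort, \emph{A stratification of a moduli space of abelian varieties}, Moduli
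of Abelian Varieties, Progr. Math. 195, Birkh\"auser, 2001, 345--416.

\bibitem{PRY}
Q.~Posva, L.~R\"osler and T.~Yasuda, \emph{On linear \(\alpha_p\)-quotients},
arXiv:2603.07152.

\bibitem{Schilson}
B.~Schilson, \emph{Wild singularities of Kummer varieties}, arXiv:1906.04665.

\bibitem{Shioda}
T.~Shioda, \emph{Kummer surfaces in characteristic 2}, Proc. Japan Acad.
\textbf{50} (1974), 718--722.

\bibitem{Totaro19}
B.~Totaro, \emph{The failure of Kodaira vanishing for Fano varieties, and
terminal singularities that are not Cohen--Macaulay}, J. Algebraic Geom.
\textbf{28} (2019), 715--734.

\bibitem{Totaro24}
B.~Totaro, \emph{Terminal 3-folds that are not Cohen--Macaulay},
arXiv:2407.02608.

\bibitem{Wlodarczyk}
J.~W{\l}odarczyk, \emph{Functorial resolution by torus actions},
arXiv:2203.03090.

\bibitem{Yasuda19}
T.~Yasuda, \emph{Discrepancies of \(p\)-cyclic quotient varieties}, J. Math.
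Sci. Univ. Tokyo \textbf{26} (2019), 1--14.

\bibitem{YasudaOpen}
T.~Yasuda, \emph{Open problems in the wild McKay correspondence and related
fields}, arXiv:2107.07073.

\bibitem{Zink}
T.~Zink, \emph{Cartiertheorie kommutativer formaler Gruppen}, Teubner-Texte zur
Mathematik 68, Teubner, 1984.

\end{thebibliography}

\end{document}
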